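\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\tp{\operatorname{tp}}
\def\Aut{\operatorname{Aut}}
\def\supp{\operatorname{supp}}
\def\cU{\mathcal{U}}
\def\Sinv{S^{\operatorname{inv}}_G(\cU,M)}
\def\NSOP{\mathrm{NSOP}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title{Definable convolution and Wendel's theorem in NSOP$_1$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

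\begin{document}

\begin{abstract}
We show that, for a group definable in an NSOP$_1$ theory, every closed convolution semigroup of invariant types generates a type-definable subgroup in three steps. In particular, the groups generated by idempotent types are exactly the connected type-definable subgroups. For an idempotent measure which is definable and finitely satisfiable, the support generates a type-definable subgroup and the measure induces the Haar measure on its compact quotient. No generic stability is assumed, and the groups need not have generic types. We also deduce that if a definable set $D$ contains a subgroup $A$, then $D^{-1}D^{-1}D$ contains a type-definable subgroup containing $A$.
\end{abstract}

\maketitle

\section{Introduction}

Idempotents for convolution tend to come from subgroups. For a compact group this is Wendel's theorem \cite{Wendel}: an idempotent probability measure is the Haar measure of a closed subgroup. For a stable group, Newelski \cite{N} showed how to recover a type-definable subgroup from a closed semigroup of types. Chernikov and Gannon \cite{CG} used his result to identify the idempotent Keisler measures on a stable group with the invariant measures on its type-definable subgroups. In an arbitrary theory, they proved that the support of an idempotent measure is a compact semigroup, provided that the measure is definable and invariantly supported. They asked which algebraic structures arise from idempotency.

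Subsequent work on the passage from an idempotent to a subgroup has concentrated on generically stable types and measures. Chernikov, Gannon and Krupi\'nski \cite{CGK} treated abelian groups, and types in rosy theories. Chernikov \cite{Ch} settled the NIP case, and Hoffmann \cite{Ho} the NATP case. In these results the subgroup is the stabilizer of the idempotent. However, the idempotents supplied by the Ellis--Numakura lemma, which exist in every closed semigroup of types, are usually not generically stable. They can have trivial stabilizer even in a supersimple theory (Example \ref{ex: symplectic}). This leads to the following questions.
\begin{enumerate}
\item[(Q1)] Does an arbitrary idempotent type give rise to a type-definable subgroup?
\item[(Q2)] Does Newelski's correspondence between closed semigroups and subgroups survive outside of stability?
\item[(Q3)] What remains of Wendel's theorem for measures that are not generically stable?
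\end{enumerate}

We answer these questions for $\NSOP_1$ theories. This class contains all simple theories, as well as $\omega$-free PAC fields, vector spaces with a bilinear form over an algebraically closed field, and expansions by generic functions \cite{ChR, KR1, KrR}. For simple theories one has the theory of generic types and stabilizers \cite{Pillay, Wagner}, which relies on translation-invariant local ranks. It does not carry over to $\NSOP_1$ groups, which may have no generic types for Kim-independence \cite{Do}.

Section \ref{sec: prelim} contains the background, and a form of the independence theorem in which the amalgam is independent over one of the two sides (Lemma \ref{lem: amalg}).

In Section \ref{sec: types} we address (Q1). Let $p$ be an idempotent type invariant over a model $M$, and let $P$ be the set of realizations of $p|_M$. In Theorem \ref{thm: types} we prove that
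\[
\langle P\rangle=P^{-1}P^{-1}P ,
\]
so $\langle P \rangle$ is type-definable over $M$. The usual starting point for such a result is the independence of $ab$ from $b$, where $(a,b)\models p\otimes p$. This can fail in an $\NSOP_1$ theory (Example \ref{ex: function}). We recover it over a larger model, obtained by running the random walk associated to $p$ for a long time. Different elements of $P$ call for different models, and the main point is to construct a single $M$-invariant set which is compatible with all of them.

In Section \ref{sec: semigroups} we answer (Q2). If $S$ is any closed semigroup of $M$-invariant types and $X$ is the set of realizations of their restrictions to $M$, then $H=X^{-1}X^{-1}X$ is a group. Every idempotent in a minimal left ideal of $S$ generates the connected component $H^{00}_M$ (Theorem \ref{thm: semigroups}). It follows that the groups generated by idempotent types are exactly the connected type-definable subgroups (Corollary \ref{cor: connected}). We also obtain a statement that does not mention convolution: if a definable set $D$ contains a subgroup, or all finite products of an infinite sequence, then $D^{-1}D^{-1}D$ contains a corresponding type-definable subgroup (Corollary \ref{cor: envelopes}). The bounded generation theorems fail for NIP groups (Example \ref{ex: NIP}).

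Section \ref{sec: measures} deals with (Q3), for the class of measures whose supports were studied in \cite{CG}. The support of such an idempotent $\mu$ generates a type-definable group $H$ in three steps, and $\mu$ induces the Haar measure on $H/H^{00}_M$. Moreover $H^{00}_M\subseteq (D^{-1}D)^3$ for every $M$-definable set $D$ of positive measure (Theorem \ref{thm: measures}). We do not obtain translation invariance of $\mu$, which is false in this generality. We also do not treat measures whose supports contain non-invariant types.

\section{Preliminaries}\label{sec: prelim}

Throughout, $\cU$ is a monster model of a complete theory $T$, and $M\prec\cU$ is a small model. We fix a group $G$ definable over $M$ and identify it with $G(\cU)$. Models and parameter sets are small unless stated otherwise. For $Y,Z\subseteq G$ we write $YZ=\{yz: y\in Y, z\in Z\}$, and $\langle Y\rangle$ is the subgroup generated by $Y$.

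\subsection{Convolution of invariant types}

Let $\Sinv$ be the compact space of global $M$-invariant types concentrated on $G$. The product $s*t$ of two such types is determined as follows: if $B\supseteq M$, $b\models t|_B$ and $a\models s|_{Bb}$, then $ab\models (s*t)|_B$. This makes $\Sinv$ a semigroup in which each map $s\mapsto s*t$ is continuous. The types finitely satisfiable in $M$ form a closed subsemigroup (see \cite[Section 3]{CG}). For a closed set $S\subseteq\Sinv$ we put
\[
X(S):=\{g\in G : g\models s|_M \text{ for some } s\in S\}.
\]
This set is type-definable over $M$.

We will often use the following observation, which is proved by applying an automorphism over $M$. If $g\models s|_M$ and $e$ is any small tuple, then there is some $e'\equiv_M e$ with $g\models s|_{Me'}$.

\begin{fact}[Ellis \cite{Ellis}]\label{fac: Ellis}
Let $S$ be a non-empty closed subsemigroup of $\Sinv$. Every left ideal of $S$ contains a minimal left ideal $I$, and $I$ contains an idempotent. If $p\in I$ is idempotent and $q\in I$, then $q*p=q$ and $I*q=I$.
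\end{fact}

\subsection{Kim-independence}

A formula $\varphi(x,b)$ \emph{Kim-divides} over a model $N$ if $\{\varphi(x,b_i):i<\omega\}$ is inconsistent for a Morley sequence $(b_i)$ over $N$ in some global $N$-invariant extension of $\tp(b/N)$. We write $a\ind_N B$ if $\tp(a/NB)$ does not imply a finite disjunction of formulas that Kim-divide over $N$. This relation is invariant under automorphisms. It is preserved when either side is replaced by a subset of its definable closure over $N$. We only use it over models.

\begin{fact}[Kaplan and Ramsey; \cite{KR1} for (1)--(5), \cite{KR2} for (6)]\label{fac: Kim}
Assume that $T$ is $\NSOP_1$, and let $K\preceq N$ be models.
\begin{enumerate}
\item If $\tp(a/KB)$ has a global $K$-invariant extension, for instance if it is finitely satisfiable in $K$, then $a\ind_K B$.
\item \emph{Symmetry.} $a\ind_K b$ if and only if $b\ind_K a$.
\item \emph{Extension.} If $a\ind_K B$, then for every $C$ there is $a'\equiv_{KB}a$ with $a'\ind_K BC$.
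\item \emph{Kim's lemma.} If $(b_i)_{i<\omega}$ is a Morley sequence over $K$ in a global $K$-invariant type, and it is indiscernible over $Ka$, then $a\ind_K b_0$.
\item \emph{Independence theorem.} If $a\equiv_K a'$, $a\ind_K B$, $a'\ind_K C$ and $B\ind_K C$, then there is $a''$ with $a''\equiv_{KB}a$, $a''\equiv_{KC}a'$ and $a''\ind_K BC$.
\item \emph{Transitivity.} If $a\ind_K N$ and $a\ind_N B$, then $a\ind_K NB$.
\end{enumerate}
\end{fact}

By symmetry and extension, whenever $v\ind_K h$ there is a model $N\supseteq Kv$ with $N\ind_K h$.

Kim-independence does not satisfy base monotonicity, so the independence theorem does not directly give an amalgam that is independent over one of the sides. The next lemma does. See \cite{KrR} for a related strengthening in terms of algebraic independence.

\begin{lemma}\label{lem: amalg}
Assume that $T$ is $\NSOP_1$. Let $K\preceq N$ be models with $N\ind_K h$. Suppose that $y\equiv_K z$, $y\ind_K h$ and $z\ind_K N$. Then there is some $y'$ such that
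\[
y'\equiv_{Kh}y,\qquad y'\equiv_N z,\qquad y'\ind_N h .
\]
\end{lemma}

\begin{proof}
Let $(h_i)_{i<\omega}$ be a Morley sequence over $N$ in a global coheir of $\tp(h/N)$, with $h_0=h$. Then $h_i\ind_K N$ and $h_i\ind_N h_{<i}$. By transitivity, $h_i\ind_K Nh_{<i}$.

We find by induction elements $z_i\equiv_N z$ such that $z_i\ind_K Nh_{<i}$ and $z_ih_j\equiv_K yh$ for all $j<i$. Put $z_0=z$. Given $z_i$, choose $y_i$ with $y_ih_i\equiv_K yh$. The independence theorem, applied to $z_i$ over $Nh_{<i}$ and to $y_i$ over $h_i$, gives $z_{i+1}$.

By compactness there is $y'\equiv_N z$ with $y'h_j\equiv_K yh$ for all $j<\omega$. By Ramsey's theorem, compactness and an automorphism over $N$, we may assume that $(h_i)$ is indiscernible over $Ny'$. Then $y'\ind_N h$ by Kim's lemma.
\end{proof}

\section{The group generated by an idempotent type}\label{sec: types}

\subsection{Two examples}

The following examples show that two natural approaches are not available. The first is to take the stabilizer of the idempotent.

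\begin{example}\label{ex: symplectic}
Let $G$ be an infinite vector space over $\mathbb{F}_2$ with a non-degenerate alternating form $\beta$. Its theory is supersimple and eliminates quantifiers. Let $p$ be the non-realized global type which says that $\beta(x,g)=0$ for all $g\in G$. It is definable and idempotent. It is also finitely satisfiable in $M$, because finitely many linear functionals on $M$ have an infinite common kernel. The translate $p+g$ says that $\beta(x,g')=\beta(g,g')$ for all $g'$, so the stabilizer of $p$ is trivial. On the other hand, the realizations of $p|_M$ generate the type-definable group $M^{\perp}$.
\end{example}

The second approach is to show that $ab$ is independent from $b$ for $(a,b)\models p\otimes p$.

\begin{example}\label{ex: function}
Consider an infinite $\mathbb{F}_2$-vector space $G$ and a disjoint infinite set $Y$. Expand this structure by a generic predicate $R$ on $G$ and a generic function $F:G\to Y$, with $\neg R(0)$. The resulting theory eliminates quantifiers and is $\NSOP_1$ \cite{KrR}. Let $p$ be the non-realized global type which says the following:
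\begin{itemize}
\item $R(x+g)$ holds for all $g\in G$;
\item $F(x+g)=F(g)$ whenever $R(g)$ holds;
\item the elements $F(x+g)$ with $\neg R(g)$ are pairwise distinct and lie outside $\cU$.
\end{itemize}
This type is invariant. If $b\models p$ and $a\models p|_{\cU b}$, then $R(a+b+g)$ and $F(a+b+g)=F(b+g)$ hold for all $g\in G$. Hence $p$ is idempotent. But $F(a+b)=F(b)\notin M$, so $a+b$ and $b$ are not Kim-independent over $M$.
\end{example}

\subsection{Bases}

For the rest of this section $T$ is $\NSOP_1$, the type $p\in\Sinv$ is idempotent, and $P:=X(\{p\})$.

\begin{definition}\label{def: base}
A \emph{base} for $p$ is a pair $(N,q)$, where $N\succeq M$ is a model and $q\in S_G(N)$, with the following property. For every $u\models q$, every $B\supseteq Nu$ and every $a\models p|_B$, we have
\[
au\models q\qquad\text{and}\qquad au\ind_N B .
\]
\end{definition}

In Example \ref{ex: function} one gets a base by adding $F(b)$ to the model and taking the type of $b$. Note that the image of a base under $\Aut(\cU/M)$ is again a base.

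\begin{lemma}\label{lem: base}
There exists a base for $p$.
\end{lemma}

\begin{proof}
Let $\lambda=|T|+|M|$. We construct a continuous elementary chain $(N_i)_{i<\lambda^+}$ of models of size $\lambda$ containing $M$, and elements $(u_i)_{i\le\lambda^+}$ of $G$, such that $u_i\in N_{i+1}$ for $i<\lambda^+$ and
\begin{equation}\label{eq: walk}
u_ju_i^{-1}\models p|_{N_{i+1}}\qquad\text{for all } i<j\le\lambda^+ .
\end{equation}
Start with $u_0=1$. Given $u_i$ and $N_i$, choose $N_{i+1}\supseteq N_iu_i$, and put $u_{i+1}=au_i$ for some $a\models p|_{N_{i+1}}$. For $k<i$ we have $u_{i+1}u_k^{-1}=a\cdot(u_iu_k^{-1})$, which realizes $(p*p)|_{N_{k+1}}=p|_{N_{k+1}}$. At a limit stage $j$, any finitely many of the conditions \eqref{eq: walk} on $u_j$ are satisfied by $u_k$ for all large enough $k<j$. So $u_j$ exists by compactness.

Let $v:=u_{\lambda^+}$. Closing off under witnesses, we find a limit ordinal $\delta<\lambda^+$ such that every formula $\varphi(v,y)$ over $N_\delta$ with a solution in $\bigcup_i N_i$ has a solution in $N_\delta$. Put $N:=N_\delta$, $N':=N_{\delta+1}$ and $u:=u_\delta$. Then $\tp(N'/Nv)$ is finitely satisfiable in $N$, so $v\ind_N N'$ by symmetry. By \eqref{eq: walk}, $v$ and $u$ have the same type over $N_{i+1}$ for each $i<\delta$. Hence they have the same type $q$ over $N$.

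We check that $(N,q)$ is a base. As $p$ is invariant over $N$, it suffices to consider the realization $u$ of $q$, and we may assume that $B\supseteq N'$. Let $a\models p|_B$. By \eqref{eq: walk} we have $au\equiv_{N'}v$, so $au\models q$ and $au\ind_N N'$. Also $a\ind_{N'}B$ and $u\in N'$, so $au\ind_{N'}B$. By transitivity, $au\ind_N B$.
\end{proof}

The next lemma lets us pass between independence over $M$ and independence over a base.

\begin{lemma}\label{lem: switch}
Let $(N,q)$ be a base, let $u\models q$, and let $N'\supseteq Nu$ be a model. Suppose that $a\models p|_{N'}$, and that $a\ind_{N'}h$ or, equivalently, $au\ind_{N'}h$. Then
\[
a\ind_M N'h\qquad\text{and}\qquad au\ind_N N'h .
\]
\end{lemma}

\begin{proof}
We have $a\ind_M N'$ because $p$ is $M$-invariant, and $au\ind_N N'$ by Definition \ref{def: base}. Apply transitivity in each case.
\end{proof}

\subsection{Generation in three steps}

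We define two subsets of $G$:
\begin{align*}
\Sigma&:=\{h\in G:\text{ there is } y\in P\text{ with } y\ind_M h\text{ and } yh\in P\},\\
W&:=\{h\in G: ah\in\Sigma\text{ for some (equivalently, every) } a\models p|_{Mh}\}.
\end{align*}
Both sets are invariant under $\Aut(\cU/M)$, and neither refers to a base. The set $\Sigma$ is a one-sided analogue of the sets used in the stabilizer theorems of \cite{Pillay, Hr}. Clearly $\Sigma\subseteq P^{-1}P$. Also $P\subseteq\Sigma$, since for $h\in P$ any $y\models p|_{Mh}$ is a witness. Hence $1\in W$.

Our aim is to show that $W$ is invariant under left multiplication by $\langle P\rangle$. We first treat independent products.

\begin{lemma}\label{lem: indep product}
If $h\in\Sigma$, $c\in P$ and $c\ind_M h$, then $ch\in\Sigma$.
\end{lemma}

\begin{proof}
Choose a base $(N,q)$, an element $u\models q$ and a model $N'\supseteq Nu$. After moving these by an automorphism over $M$, we may assume that $N'\ind_M h$. Put $k:=u^{-1}h$.

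Let $y$ witness that $h\in\Sigma$. Apply Lemma \ref{lem: amalg} over $M\preceq N'$ to $y$ and to a realization of $p|_{N'}$. We obtain $a\models p|_{N'}$ with $a\ind_{N'}h$ and $ah\in P$. Put $z:=au$. By Definition \ref{def: base} and Lemma \ref{lem: switch},
\[
z\models q,\qquad z\ind_N k,\qquad zk=ah\in P .
\]

Now apply Lemma \ref{lem: amalg} in the same way to $c$. Since $\Sigma$ is $M$-invariant, we may replace $c$ by another realization of $\tp(c/Mh)$. So we may assume that $c\models p|_{N'}$ and $c\ind_{N'}h$. Put $v:=cu$. As before,
\[
v\models q,\qquad v\ind_N k,\qquad vk=ch .
\]

Finally, choose a model $N''\supseteq Nv$ with $N''\ind_N k$. If $b\models p|_{N''}$, then $bv\models q$ and $bv\ind_N N''$. So we can apply Lemma \ref{lem: amalg} over $N\preceq N''$ to $z$ and $bv$. This gives $z'\equiv_{Nk}z$ such that $b':=z'v^{-1}$ realizes $p|_{N''}$ and $z'\ind_{N''}k$. By Lemma \ref{lem: switch} we have $b'\ind_M N''k$, and in particular $b'\ind_M vk$. Moreover $b'\in P$ and $b'\cdot vk=z'k\in P$. Thus $b'$ witnesses that $ch=vk\in\Sigma$.
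\end{proof}

In the next lemma there is no independence assumption.

\begin{lemma}\label{lem: W}
Let $(N,q)$ be a base, let $u,u'\models q$, and let $h\in G$. If $uh\in W$, then $u'h\in W$.
\end{lemma}

\begin{proof}
Let $a\models p|_{Nuu'h}$, and put $v:=au$ and $v':=au'$. By Definition \ref{def: base}, both $v$ and $v'$ realize $q$ and are independent from $h$ over $N$. We know that $vh\in\Sigma$, and we have to show that $v'h\in\Sigma$.

Choose a model $N'\supseteq Nv$ with $N'\ind_N h$. Apply Lemma \ref{lem: amalg} over $N\preceq N'$ to $v'$ and $bv$, where $b\models p|_{N'}$. We get $v''\equiv_{Nh}v'$ such that $c:=v''v^{-1}$ realizes $p|_{N'}$ and $v''\ind_{N'}h$. By Lemma \ref{lem: switch}, $c\ind_M vh$. So $v''h=c\cdot vh\in\Sigma$ by Lemma \ref{lem: indep product}. As $\Sigma$ is $M$-invariant, $v'h\in\Sigma$.
\end{proof}

\begin{theorem}\label{thm: types}
Assume that $T$ is $\NSOP_1$. Let $p\in\Sinv$ be idempotent, and let $P$ be the set of realizations of $p|_M$. Then
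\[
\langle P\rangle=P^{-1}P^{-1}P,
\]
and in particular $\langle P\rangle$ is type-definable over $M$. More precisely, if $h\in\langle P\rangle$ and $a\models p|_{Mh}$, then $ah\in P^{-1}P$.
\end{theorem}

\begin{proof}
Let $g\in P$. Moving a base by an automorphism over $M$, we find a base $(N,q)$ and $u\models q$ such that $g\models p|_{Nu}$. Then $gu\models q$. Given $w\in G$, apply Lemma \ref{lem: W} in both directions to $u$, $gu$ and $h:=u^{-1}w$. It shows that $w\in W$ if and only if $gw\in W$.

Thus $gW=W$ for every $g\in P$. Since $1\in W$, it follows that $\langle P\rangle\subseteq W$. As $\Sigma\subseteq P^{-1}P$, this is the last assertion of the theorem, and it implies the others.
\end{proof}

\section{Closed semigroups and type-definable subgroups}\label{sec: semigroups}

\subsection{The correspondence}

We begin with an observation that holds in any theory.

\begin{proposition}\label{prop: cosets}
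Let $S$ be a non-empty closed subsemigroup of $\Sinv$, and let $p$ be an idempotent in a minimal left ideal $I$ of $S$. Put $X:=X(S)$, $P:=X(\{p\})$ and $H_0:=\langle P\rangle$.
\begin{enumerate}
\item $H:=XH_0$ is a group, and $H_0$ is a normal subgroup of it.
\item For each $s\in S$, all realizations of $s|_M$ lie in a single coset $C_s$ of $H_0$. The map $s\mapsto C_s$ is a homomorphism from $S$ onto $H/H_0$.
\item $H_0$ is the smallest $M$-invariant subgroup of $H$ of bounded index.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $q\in I$ and $g,g'\models q|_M$. By Fact \ref{fac: Ellis} there is $r\in I$ with $r*q=p$. For $b\models r|_{Mgg'}$ we have $bg,bg'\in P$, so $gH_0=g'H_0$.

Next let $s\in S$ and $g,g'\models s|_M$. Choose $e,e'\in P$ with $g\models s|_{Me}$ and $g'\models s|_{Me'}$. Then $ge$ and $g'e'$ both realize $(s*p)|_M$, and $s*p\in I$. So again $gH_0=g'H_0$. Call this left coset $C_s$, and note that $C_p=H_0$.

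If $s,t\in S$ and $g\models s|_M$, we can choose $e\models t|_M$ with $g\models s|_{Me}$. This shows that
\begin{equation}\label{eq: action}
g\,C_t=C_{s*t}\qquad\text{for every } g\models s|_M .
\end{equation}
In particular $C_s=C_{s*p}$. For $e\in P$ we get $eC_t=C_{p*t}=C_{p*p*t}=eC_{p*t}$. Cancelling $e$ gives $C_t=C_{p*t}$, and so $eC_t=C_t$. Therefore $H_0C_t=C_t$ for every $t\in S$.

It follows that $H=\bigcup_{t\in S}C_t$ is closed under left multiplication by $X$ and by $H_0$, so it is a monoid. It also follows that $g^{-1}H_0g\subseteq H_0$ for all $g\in H$. Given $g\models s|_M$, choose $r\in I$ with $r*(s*p)=p$, and let $b\models r|_M$. Then $bg\in H_0$ by \eqref{eq: action}. So every element of $H$ has a left inverse in $H$. This proves (1), and (2) now follows from \eqref{eq: action}.

By (2), the index of $H_0$ in $H$ is at most $|S_G(M)|$. Let $K\le H$ be $M$-invariant of bounded index. Types over models are Lascar strong types, so elements of $H$ with the same type over $M$ lie in the same left coset of $K$. If $e\in P$ and $a\models p|_{Me}$, then $a\equiv_M ae$, and hence $e\in K$. This proves (3).
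\end{proof}

For a subgroup $H$ type-definable over $M$, let $H^{00}_M$ be its smallest subgroup of bounded index that is type-definable over $M$. The quotient $H/H^{00}_M$ is a compact Hausdorff group in the logic topology. We say that $H$ is \emph{connected over $M$} if $H=H^{00}_M$.

\begin{theorem}\label{thm: semigroups}
Assume that $T$ is $\NSOP_1$. Let $S$ be a non-empty closed subsemigroup of $\Sinv$, and put $X:=X(S)$.
\begin{enumerate}
\item The group $H:=\langle X\rangle$ equals $X^{-1}X^{-1}X$. In particular it is type-definable over $M$.
\item If $p$ is any idempotent in a minimal left ideal of $S$ and $P:=X(\{p\})$, then $H^{00}_M=P^{-1}P^{-1}P$.
\item The natural map $S\to H/H^{00}_M$ is a surjective homomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $p$ as in (2) and let $H_0:=\langle P\rangle$. By Proposition \ref{prop: cosets}, $H=XH_0=H_0X$.

Let $k\in H$. As $k^{-1}\in H_0X$, there is $b\in X$ with $bk\in H_0$. Say $b\models r|_M$ with $r\in S$, and let $a\models p|_{Mbk}$, where we take both $b$ and $k$ as parameters. Then $ab\models(p*r)|_M$, so $ab\in X$. By Theorem \ref{thm: types}, $abk\in P^{-1}P$. Hence $k\in X^{-1}P^{-1}P\subseteq X^{-1}X^{-1}X$, which proves (1).

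By Theorem \ref{thm: types}, $H_0=P^{-1}P^{-1}P$ is type-definable over $M$. So $H_0=H^{00}_M$ by Proposition \ref{prop: cosets}(3). Now (3) is Proposition \ref{prop: cosets}(2).
\end{proof}

The invariant types concentrated on a given $M$-type-definable subgroup form a closed subsemigroup. So Theorem \ref{thm: semigroups} describes the smallest $M$-type-definable subgroup containing a given set of invariant types: it is $X^{-1}X^{-1}X$, where $X$ comes from the closed semigroup that they generate. For stable groups this description goes back to \cite{N}.

\begin{corollary}\label{cor: connected}
Assume that $T$ is $\NSOP_1$. The following are equivalent for $H\le G$.
\begin{enumerate}
\item $H$ is type-definable and connected over $M$.
\item $H$ is generated by the realizations of $p|_M$, for some idempotent $p\in\Sinv$.
\end{enumerate}
In (2), the type $p$ can be taken finitely satisfiable in $M$.
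\end{corollary}

\begin{proof}
For (2)$\Rightarrow$(1), apply Theorem \ref{thm: semigroups} to $S=\{p\}$. For the converse, apply it to the semigroup $S$ of all global types that concentrate on $H$ and are finitely satisfiable in $M$. Here $X(S)=H$, since every type over $M$ has a global coheir.
\end{proof}

\begin{example}\label{ex: NIP}
Theorems \ref{thm: types} and \ref{thm: semigroups}(2) fail for NIP theories. Conversano and Pillay \cite{CP} found a group $G$ in an NIP theory, an elementary extension of the universal cover of $\operatorname{SL}_2(\mathbb{R})$, whose smallest invariant subgroup of bounded index is not type-definable. Let $S$ consist of all types on $G$ that are finitely satisfiable in $M$. By Proposition \ref{prop: cosets}(3), an idempotent in a minimal left ideal of $S$ generates exactly this subgroup. So it does not generate it in any bounded number of steps.
\end{example}

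\subsection{Subgroups inside definable sets}

For a sequence $(g_i)_{i<\omega}$ in $G$, let $\operatorname{FP}(g_i:i\ge n)$ be the set of all products $g_{i_1}\cdots g_{i_k}$ with $k\geq 1$ and $n\le i_1<\dots<i_k$.

\begin{corollary}\label{cor: envelopes}
Assume that $T$ is $\NSOP_1$, and let $D\subseteq G$ be definable over $M$.
\begin{enumerate}
\item If $D$ contains a non-empty subsemigroup $A$ of $G(M)$, then there is a subgroup $H$, type-definable over $M$, with $A\subseteq H\subseteq D^{-1}D^{-1}D$.
\item If $D$ contains $\operatorname{FP}(g_i:i\ge0)$ for some pairwise distinct $g_i\in G(M)$, then $D^{-1}D^{-1}D$ contains an infinite subgroup that is type-definable and connected over $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The global types finitely satisfiable in $A$ form a closed subsemigroup $S$, and $A\subseteq X(S)\subseteq D$. Apply Theorem \ref{thm: semigroups}(1).

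(2) Let $S$ be the set of non-realized global types that are finitely satisfiable in $\operatorname{FP}(g_i:i\ge n)$ for every $n$. It is closed, and it contains every limit point of $(g_i)$. It is also a semigroup. Indeed, let $s,t\in S$, $\varphi(x)\in s*t$ and $n<\omega$. There is $a\in\operatorname{FP}(g_i:i\ge n)$ with $\varphi(ay)\in t$. Then $\varphi(ab)$ holds for some finite product $b$ whose indices all exceed those of $a$. Moreover $s*t$ is non-realized because $s$ is.

By Fact \ref{fac: Ellis}, $S$ contains an idempotent $p$. The set $X(\{p\})$ is infinite and contained in $D$. Apply Theorem \ref{thm: types} and Corollary \ref{cor: connected}.
\end{proof}

\section{Idempotent measures}\label{sec: measures}

Let $\mu$ be a global Keisler measure concentrated on $G$. Its support $\supp(\mu)$ is the closed set of global types all of whose formulas have positive measure. Following \cite{CG}, $\mu$ is \emph{definable over $M$} if for every formula $\varphi(x,y)$ the value $\mu(\varphi(x,b))$ is a continuous function of $\tp(b/M)$. It is \emph{invariantly supported over $M$} if $\supp(\mu)\subseteq\Sinv$. The second condition holds whenever $\mu$ is finitely satisfiable in $M$. For a definable measure $\mu$ and a definable set $D\subseteq G$,
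\[
(\mu*\mu)(D)=\int\mu(Dy^{-1})\,d\mu(y),
\]
and $\mu$ is \emph{idempotent} if $\mu*\mu=\mu$.

\begin{fact}[{\cite[Section 4]{CG}}]\label{fac: support}
Let $\mu$ be idempotent, definable and invariantly supported over $M$, and put $S:=\supp(\mu)$.
\begin{enumerate}
\item $S$ is a closed subsemigroup of $\Sinv$.
\item Let $D\subseteq G$ be definable over $M$. For $t\in S$ put $f(t):=\mu(Dg^{-1})$, where $g\models t|_M$. Then $f$ is continuous, and the set of points where it attains its maximum is a left ideal of $S$.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm: measures}
Assume that $T$ is $\NSOP_1$. Let $\mu$ be an idempotent Keisler measure on $G$ that is definable and invariantly supported over $M$. Let $X$ be the set of realizations of the types in $\supp(\mu|_M)$.
\begin{enumerate}
\item $H:=X^{-1}X^{-1}X$ is a group. It is the smallest subgroup of $G$ that is type-definable over $M$ and has measure $1$.
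\item The pushforward of $\mu$ to $H/H^{00}_M$ is the normalized Haar measure.
\item If $D\subseteq G$ is definable over $M$ and $\mu(D)>0$, then $H^{00}_M\subseteq(D^{-1}D)^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S:=\supp(\mu)$. The restriction map sends $S$ onto $\supp(\mu|_M)$, so $X=X(S)$.

(1) By Fact \ref{fac: support}(1) and Theorem \ref{thm: semigroups}, $H$ is the group generated by $X$. A set type-definable over $M$ has measure $1$ if and only if it contains $X$.

(2) Put $K:=H/H^{00}_M$. The quotient map induces a continuous map $\pi:S_H(M)\to K$. Let $\nu$ be the pushforward of $\mu|_M$ along $\pi$. By Theorem \ref{thm: semigroups}(3), the support of $\nu$ is all of $K$.

Idempotence of $\mu$ gives
\[
\int F\,d\mu=\iint F(\tp(xy/M))\,d\mu(x)\,d\mu(y)
\]
when $F$ is the characteristic function of a clopen subset of $S_G(M)$. By linearity and uniform approximation, the same holds for every continuous $F$. Let $\phi$ be a continuous function on $K$, and take for $F$ a continuous extension of $\phi\circ\pi$. Since $\mu$ concentrates on $H$, we obtain
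\[
\int_K\phi\,d\nu=\int_K\int_K\phi(kk')\,d\nu(k)\,d\nu(k').
\]
So $\nu$ is an idempotent regular probability measure on $K$ with full support. By Wendel's theorem \cite{Wendel}, it is the Haar measure.

(3) Let $f$ be as in Fact \ref{fac: support}(2). Its integral is $(\mu*\mu)(D)=\mu(D)>0$, so its maximum is positive. Choose a minimal left ideal $I$ of $S$ on which this maximum is attained. Let $p\in I$ be idempotent, and put $P:=X(\{p\})$.

For $g\in P$ we have $\mu(Dg^{-1})=f(p)>0$, so some $s\in S$ contains the formula defining $Dg^{-1}$. Then $r:=s*p$ belongs to $I$ and concentrates on $D$, and $r*p=r$. Given $e\in P$, let $b\models r|_{Me}$. Both $b$ and $be$ realize $r|_M$, so $e=b^{-1}(be)\in D^{-1}D$.

Thus $P\subseteq D^{-1}D$. Since $D^{-1}D$ is symmetric, Theorem \ref{thm: semigroups}(2) gives
\[
H^{00}_M=P^{-1}P^{-1}P\subseteq(D^{-1}D)^3. \qedhere
\]
\end{proof}

Part (3) is a statement of Bogolyubov type, usually proved for translation-invariant measures (see e.g.~\cite{Hr}). Here the measure need not be invariant under any non-trivial element of $H$, as the Dirac measure at the type in Example \ref{ex: symplectic} shows.

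Our argument uses the independence theorem and the invariance of the types in the support. We do not know whether either can be avoided.

\begin{question}
Does Theorem \ref{thm: types} hold in $\NSOP_n$ theories, with a number of steps depending only on $n$? Does Theorem \ref{thm: measures} hold for all Borel-definable idempotent measures in $\NSOP_1$ theories?
\end{question}

\end{document}
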